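\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Wv}{W^{\mathrm{v}}}
\newcommand{\Phiv}{\Phi^{\mathrm{v}}}
\newcommand{\WTits}{W_{\cT}}

\begin{document}

\title{Finiteness of $I_\infty$-Hecke paths via heights of coweights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
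Muthiah defined double affine Kazhdan-Lusztig $R$-polynomials as sums over $I_\infty$-Hecke paths, and proved that in untwisted affine ADE type there are finitely many such paths of a given shape and endpoint. His proof, and its extension to Kac-Moody type by H\'ebert and Philippe, rest on the finiteness of intervals in the double affine Bruhat order, which was obtained through a detailed study of covers.

We give a short direct proof, valid in every Kac-Moody type. Each fold of a path moves a coweight along a root string. Comparing heights along that string shows that the folds can be undone in only finitely many ways. The finiteness of Bruhat intervals is not used, and follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a split Kac-Moody group, let $\kk$ be a finite field, and let $G = \bG(\kk((\pi)))$. Inside $G$ one has the subgroup $K = \bG(\kk[[\pi]])$, the Iwahori subgroup $I$, and an opposite Iwahori subgroup $I_\infty \subset \bG(\kk[\pi^{-1}])$. For reductive $\bG$, the spherical $R$-polynomials count the points of
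\begin{align}
  \label{eq:intersection}
  (K \pi^\lambda K \cap I_\infty \pi^\nu K)/K,
\end{align}
and they can be computed inside the affine Weyl group, which is a finite extension of a Coxeter group.

\subsection{The Kac-Moody case}

When $\bG$ is infinite dimensional, the affine Weyl group gives way to the semigroup $\WTits = \cT \rtimes \Wv$, where $\cT$ is the integral Tits cone and $\Wv$ is the Weyl group of $\bG$. Coxeter theory no longer applies. Following the method of Gaussent and Rousseau \cite{GR}, Muthiah \cite{M19} attached to \eqref{eq:intersection} a combinatorially defined set $\cH^{\lambda,\nu}_{I_\infty}$ of piecewise linear paths, and defined the $R$-polynomial as a sum over this set. The main theorem of his paper \cite[\S 5.4]{M19} says that $\cH^{\lambda,\nu}_{I_\infty}$ is finite when $\bG$ is of untwisted affine ADE type and $\lambda, \nu$ are dominant of positive level.

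\subsubsection{Prior work}

The proof in \cite{M19} sends a path to a chain in the Bruhat order on $\WTits$, an order introduced by Braverman, Kazhdan, and Patnaik \cite{BKP}. It then uses the length function of \cite{M18,MO} to confine the bottom of the chain to a finite set, and concludes from the finiteness of Bruhat intervals. The last fact carries the difficulty. In affine ADE type it is due to Welch \cite{Welch}, who built on the description of covers by Muthiah and Orr \cite{MO}.

The paths were studied further, in the setting of twin masures, by Bardy-Panse, H\'ebert, and Rousseau \cite{BHR}. H\'ebert and Philippe \cite{HP1} proved that Bruhat intervals are finite in every Kac-Moody type. They used Philippe's analysis of covers \cite{Ph}, together with their own theorem that there are finitely many quantum roots. In \cite{HP2} they deduced finiteness for their version of the paths, of any spherical type. To our knowledge, all earlier proofs go through the finiteness of intervals, and so through a study of covers.

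\subsection{The present work}

We prove that $\cH^{\lambda,\nu}_{I_\infty}$ is finite for every Kac-Moody root datum, every $\lambda \in \cT$, and every coweight $\nu$ (Theorem \ref{thm:main} for dominant $\lambda$, and Theorem \ref{thm:iwahori} in general). In view of \cite{HP1,HP2}, the contribution is the proof rather than the generality. It uses no length function on $\WTits$, no covers, and no quantum roots. Apart from the definition of the paths, its only inputs are the textbook facts listed in \S \ref{sec:root-data}.

\subsubsection{The method}

We extend each straight piece of a path to time $1$, where it reaches a coweight. A fold changes this coweight from $\mu$ to a coweight $\mu'$ on the root string joining $\mu$ to $s_\beta \mu$, for some root $\beta$. Every coweight that occurs has its whole Weyl orbit bounded in height by the dominant translate of $\lambda$. Applied to the two ends of the string, this bound leaves finitely many possibilities for the fold once $\mu'$ is known. The same comparison shows that a certain pair of non-negative integers decreases lexicographically from $\mu'$ to $\mu$. We therefore count backwards from $\nu$, by induction on this pair. All of this is \S \ref{sec:finiteness}, and \S \ref{sec:folding} only unpacks the definition of the paths.

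In \S \ref{sec:intervals} we show that one more paragraph gives the theorem of Welch and H\'ebert-Philippe on intervals. We do not recover their finer results on covers. We also say nothing about the conjecture that the $R$-polynomials count the points of \eqref{eq:intersection}.

\subsubsection{Related ideas}

Comparing weights first by their dominant translates and then within an orbit, and the behavior of such a comparison on root strings, are familiar from the theory of non-symmetric Macdonald polynomials (see \cite[\S 2.7]{Mac}). In the Kac-Moody setting, a similar induction drives the algorithm of \cite{BKP} for expanding Bernstein generators in the double coset basis (see \cite[\S 2]{MP}). The height of the dominant translate is, up to a factor of $2$, the leading term of the length function of \cite{M18}, so its monotonicity is already implicit there. Turning a path into a chain of reflections is the first step of \cite{M19} as well. What we add is that, after passing to coweights and reading chains backwards, there are finitely many choices at each step among \emph{all} reflections. This makes it unnecessary to single out covers.

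\section{Recollections about root systems}

\subsection{Root data}
\label{sec:root-data}

Fix a Kac-Moody root datum with coweight lattice $P$ and finitely many simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$, each family being linearly independent. Let $\AA = P \otimes \RR$, let $Q^\vee$ be the coroot lattice, and let $Q^\vee_+$ be the set of non-negative integer combinations of the $\alpha_i^\vee$. Let $\Phiv$ be the set of real roots. The Tits cone $\cT \subseteq P$ is the set of $\Wv$-translates of dominant coweights. Fix a linear form $\rho$ on $\AA$ with $\langle \rho, \alpha_i^\vee \rangle = 1$ for all $i$.

We use the following standard facts (see \cite[Proposition 3.12 and \S 5.1]{Kac}).
\begin{itemize}
\item[(R1)] The map $\beta \mapsto \beta^\vee$ on $\Phiv$ is injective and $\Wv$-equivariant, and $\beta^\vee$ is a non-zero element of $Q^\vee_+$ or of $-Q^\vee_+$ according to the sign of $\beta$. Thus $\langle \rho, \beta^\vee \rangle$ is a non-zero integer with the sign of $\beta$, and for each $C$ only finitely many $\beta$ satisfy $|\langle \rho, \beta^\vee \rangle| \leq C$.
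\item[(R2)] If $\lambda \in P$ is dominant, then $\lambda - w\lambda \in Q^\vee_+$ for all $w \in \Wv$. The stabilizer $\Wv_\lambda$ is generated by simple reflections, and it is finite if $\lambda$ is in the open Tits cone (in affine type, if $\lambda$ has positive level).
\end{itemize}

\subsection{Affine roots}

Our signs are those of \cite{M19}. Let $\Phi = \{ \beta + n\pi \mid \beta \in \Phiv, n \in \ZZ\}$, and let
\begin{align}
  \label{eq:positive}
  \Phi^+ = \{ \beta + n\pi \in \Phi \mid n > 0, \text{ or } n = 0 \text{ and } \beta > 0 \}, \qquad \Phi^- = -\Phi^+.
\end{align}
The group $P \rtimes \Wv$ acts on $\AA$ and on $\Phi$ by:
\begin{align}
  \label{eq:actions}
  \pi^\mu w (p) = wp + \mu, \qquad \pi^\mu w(\beta + n\pi) = w\beta + (n + \langle w\beta, \mu \rangle)\pi.
\end{align}
We view $a = \beta + n\pi$ as an affine function on $\AA$, with an associated reflection $s_a = \pi^{n\beta^\vee} s_\beta$:
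\begin{align}
  a(p) = \langle \beta, p \rangle - n, \qquad s_a(p) = p - a(p)\beta^\vee.
\end{align}
For $x \in P \rtimes \Wv$ we then have $(xa)(xp) = a(p)$ and $x s_a x^{-1} = s_{xa}$. The reflections generate the group $W = Q^\vee \rtimes \Wv$.

\subsubsection{Roots at a point of a segment}

Let $\lambda \in P$ be dominant and let $t \in [0,1)$. Write $\Phi_t$ for the set of $b \in \Phi$ with $b(t\lambda) = 0$, and $\Phi_t^\pm = \Phi_t \cap \Phi^\pm$. Since $\lambda$ is dominant:
\begin{align}
  \label{eq:local-roots}
  \Phi_t^+ = \{ \zeta + t\langle \zeta, \lambda \rangle \pi \mid \zeta \in \Phiv,\ \zeta > 0,\ t \langle \zeta, \lambda \rangle \in \ZZ \}.
\end{align}
The group $W_t$ generated by the reflections in $\Phi_t$ maps isomorphically to a reflection subgroup of $\Wv$, so it is a Coxeter group with positive roots $\Phi_t^+$ \cite{Dyer}. Its Bruhat order is generated by the relations $u < u s_b$, where $b$ and $u(b)$ lie in $\Phi_t^+$. The elements of $W_t$ that fix the line $\RR\lambda$ pointwise form the standard parabolic subgroup $\Wv_\lambda$, which is written $W_{[t,t+\epsilon)}$ in \cite{M19}. Cosets in $W_t/\Wv_\lambda$ are ordered by comparing their minimal representatives.

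\section{The folding condition for $I_\infty$-Hecke paths}
\label{sec:folding}

\subsection{The definition}

The following is the combinatorial definition in \cite[\S 5.3.1]{M19}, stated for an arbitrary root datum.

\begin{Definition}
  \label{def:hecke}
  Let $\lambda, \nu \in P$ with $\lambda$ dominant. The set $\cH^{\lambda,\nu}_{I_\infty}$ of \emph{$I_\infty$-Hecke paths of shape $\lambda$ and endpoint $\nu$} consists of the paths $\tau : [0,1] \rightarrow \AA$ of the form
  \begin{align}
    \label{eq:path}
    \tau(t) = x_k(t\lambda) \quad \text{for } t \in [t_k, t_{k+1}],
  \end{align}
  where $0 = t_0 < t_1 < \cdots < t_{N+1} = 1$ and $x_0, \ldots, x_N \in W$ satisfy $x_N(\lambda) = \nu$, $x_{k-1}(\lambda) \neq x_k(\lambda)$ for $1 \leq k \leq N$, and the following \emph{folding condition}. Put $x_{-1} = e$. For $0 \leq k \leq N$ we have $x_{k-1}^{-1} x_k \in W_{t_k}$, and there is $\overline{x_{k-1}} \in W_{t_k}$ such that
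  \begin{align}
    \label{eq:bar}
    x_{k-1}^{-1}(\Phi^+) \cap \Phi_{t_k} &= \overline{x_{k-1}}^{\,-1}(\Phi^+_{t_k}), \\
    \label{eq:folding}
    \overline{x_{k-1}} &\leq \overline{x_{k-1}} \, x_{k-1}^{-1} x_k \quad \text{in } W_{t_k}/\Wv_\lambda.
  \end{align}
\end{Definition}

For $k = 0$ the condition says only that $x_0 \in \Wv$. In the setting of \cite{M19}, an element satisfying \eqref{eq:bar} always exists and is unique. We do not need this, since we are only bounding the set of paths from above.

\subsection{Chains of coweights}

\begin{Definition}
  For $\mu, \nu \in P$ and $a \in \Phi^+$, we write $\mu \xrightarrow{a} \nu$ if $a(\mu) > 0$ and $\nu = s_a(\mu)$. A \emph{chain} from $\lambda$ to $\nu$ is a sequence of $M \geq 0$ such arrows:
  \begin{align}
    \label{eq:chain}
    \lambda = \mu_0 \xrightarrow{a_1} \mu_1 \xrightarrow{a_2} \cdots \xrightarrow{a_M} \mu_M = \nu.
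  \end{align}
\end{Definition}

A chain determines parametrized lines $L_0(t) = t\lambda$ and $L_j = s_{a_j} \circ L_{j-1}$, with $L_j(1) = \mu_j$. We say that a path $\tau$ is \emph{folded along} the chain if there are times $0 = r_0 \leq r_1 \leq \cdots \leq r_{M+1} = 1$ such that:
\begin{align}
  a_j(L_{j-1}(r_j)) = 0 \quad (1 \leq j \leq M), \qquad \tau = L_j \text{ on } [r_j, r_{j+1}] \quad (0 \leq j \leq M).
\end{align}
The affine function $t \mapsto a_j(L_{j-1}(t))$ is positive at $t = 1$, so it has at most one zero. Hence the chain determines the times, and \emph{at most one path is folded along a given chain}.

\begin{Proposition}
  \label{prop:paths-to-chains}
  Every $\tau \in \cH^{\lambda,\nu}_{I_\infty}$ is folded along some chain from $\lambda$ to $\nu$.
\end{Proposition}

\begin{proof}
  Fix $k$, and let $g = x_{k-1} \overline{x_{k-1}}^{\,-1}$. By \eqref{eq:bar}, $g(\Phi^+_{t_k}) \subseteq \Phi^+$. By \eqref{eq:folding}, there are $u_0, \ldots, u_s \in W_{t_k}$ with
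  \begin{align*}
    g u_0 \in x_{k-1} \Wv_\lambda, \qquad g u_s \in x_k \Wv_\lambda, \qquad u_i = u_{i-1} s_{b_i},
  \end{align*}
  where $b_i$ and $u_{i-1}(b_i)$ lie in $\Phi^+_{t_k}$. Consider the lines $E_i(t) = g u_i(t\lambda)$. The first is $t \mapsto x_{k-1}(t\lambda)$ and the last is $t \mapsto x_k(t\lambda)$. The root $a_i = g u_{i-1}(b_i)$ lies in $\Phi^+$, and $E_i = s_{a_i} \circ E_{i-1}$. Writing $b_i = \zeta_i + t_k \langle \zeta_i, \lambda \rangle \pi$ with $\zeta_i > 0$, as in \eqref{eq:local-roots}, we get:
  \begin{align*}
    a_i(E_{i-1}(t)) = b_i(t\lambda) = (t - t_k) \langle \zeta_i, \lambda \rangle.
  \end{align*}
  If $\langle \zeta_i, \lambda \rangle = 0$, then $E_i = E_{i-1}$ and we discard this step. Otherwise the function vanishes at $t_k$ and is positive at $1$. So $E_{i-1}(1) \xrightarrow{a_i} E_i(1)$ is an arrow, with time $t_k$. Concatenating these arrows for $k = 0, \ldots, N$ gives the required chain.
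\end{proof}

\section{Finiteness of the set of $I_\infty$-Hecke paths}
\label{sec:finiteness}

\subsection{Depth}

Fix $\lambda \in \cT$, not necessarily dominant, and let $\lambda_+$ be its dominant translate. The set $\lambda + Q^\vee$ contains $\lambda_+$ and is stable under $W$. For $\mu$ in this set, define the \emph{depth}
\begin{align}
  d(\mu) = \langle \rho, \lambda_+ - \mu \rangle \in \ZZ,
\end{align}
and put:
\begin{align}
  \Pi = \{ \mu \in \lambda + Q^\vee \mid d(w\mu) \geq 0 \text{ for all } w \in \Wv \}, \qquad D(\mu) = \min_{w \in \Wv} d(w\mu) \quad (\mu \in \Pi).
\end{align}
The set $\Pi$ is $\Wv$-stable, and it contains $\lambda$ by (R2). Each $\mu \in \Pi$ gives a pair $(D(\mu), d(\mu))$ of non-negative integers. We order these pairs lexicographically, which is a well-ordering.

\begin{Lemma}
  \label{lem:key}
  Suppose $\mu \in \Pi$ and $\mu \xrightarrow{a} \nu$, where $a = \beta + n\pi$. Then:
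  \begin{enumerate}
  \item $\nu \in \Pi$ and $(D(\mu), d(\mu)) < (D(\nu), d(\nu))$;
  \item $|\langle \rho, \beta^\vee \rangle| \leq d(\nu)$ and $0 \leq n \leq d(\nu) + |\langle \beta, \nu \rangle|$.
  \end{enumerate}
  In particular, only finitely many arrows starting in $\Pi$ end at a given $\nu$.
\end{Lemma}

\begin{proof}
  Let $m = a(\mu)$. Then $m \geq 1$, $n \geq 0$, and $\langle \beta, \mu \rangle = m + n$. Therefore:
  \begin{align}
    \label{eq:string}
    \nu = \mu - m\beta^\vee = s_\beta \mu + n \beta^\vee, \qquad \langle \beta, \nu \rangle = n - m.
  \end{align}
  For $w \in \Wv$ let $h_w = \langle \rho, w\beta^\vee \rangle$, which is a non-zero integer by (R1). Applying $w$ and taking depths gives:
  \begin{align}
    \label{eq:key}
    d(w\nu) = d(w\mu) + m h_w = d(w s_\beta \mu) - n h_w.
  \end{align}
  Both $d(w\mu)$ and $d(w s_\beta \mu)$ are at least $D(\mu) \geq 0$.

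  (1) If $n > 0$, then one of $m h_w$ and $-n h_w$ is positive. So $d(w\nu) > D(\mu)$ for every $w$, which gives $\nu \in \Pi$ and $D(\nu) > D(\mu)$. If $n = 0$, then $\nu = s_\beta \mu$, so $\nu \in \Pi$ and $D(\nu) = D(\mu)$. In this case $\beta > 0$ by \eqref{eq:positive}, so $d(\nu) = d(\mu) + m h_e > d(\mu)$.

  (2) Take $w = e$ in \eqref{eq:key}. If $\beta > 0$, we get $m |h_e| \leq d(\nu)$. If $\beta < 0$, we get $n |h_e| \leq d(\nu)$, and here $n \geq 1$ by \eqref{eq:positive}. In both cases $|h_e| \leq d(\nu)$ and $\min(m,n) \leq d(\nu)$. The bound on $n$ follows because $|n - m| = |\langle \beta, \nu \rangle|$.

  By (R1), the bounds in (2) leave finitely many $a$ for a given $\nu$, and $a$ determines $\mu = s_a(\nu)$.
\end{proof}

\subsection{Counting backwards from the endpoint}

\begin{Proposition}
  \label{prop:chains}
  For $\lambda \in \cT$ and $\nu \in P$, there are finitely many chains from $\lambda$ to $\nu$.
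\end{Proposition}

\begin{proof}
  By Lemma \ref{lem:key}(1), a chain starting at $\lambda$ stays in $\Pi$. So we may assume $\nu \in \Pi$, and we induct on $(D(\nu), d(\nu))$. A non-empty chain from $\lambda$ to $\nu$ is a chain from $\lambda$ to some $\mu \in \Pi$, followed by an arrow $\mu \xrightarrow{a} \nu$. By the lemma there are finitely many such arrows, and for each of them the induction hypothesis applies to $\mu$.
\end{proof}

Every path is folded along a chain by Proposition \ref{prop:paths-to-chains}, and each chain accounts for at most one path. We have proved the main result.

\begin{Theorem}
  \label{thm:main}
  For every Kac-Moody root datum, every dominant $\lambda \in P$, and every $\nu \in P$, the set $\cH^{\lambda,\nu}_{I_\infty}$ is finite.
\end{Theorem}

\begin{Remark}
  One may prefer to count the data $(t_k, x_k)$ rather than the paths. The times $t_1, \ldots, t_N$ are exactly the break points of $\tau$, and $\tau$ determines each $x_k$ modulo $\Wv_\lambda$. For $\lambda$ in the open Tits cone, as in \cite{M19}, this group is finite by (R2). So the set of data is then finite too.
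\end{Remark}

\subsection{An $\widehat{SL_2}$ example}

We revisit the example of \cite[\S 5.5]{M19}, identifying roots with coroots. Let $\lambda = \Lambda_0 + \delta$ and $\nu = \Lambda_0$, so that $d(\nu) = 2$. By Lemma \ref{lem:key}(2), the last arrow of a chain has $\beta \in \{\pm\alpha_0, \pm\alpha_1\}$. For $c \geq 1$ we compute:
\begin{align}
  \label{eq:example}
  d(s_1(\Lambda_0 + c\alpha_0)) = 2 - 3c, \qquad d(s_0(\Lambda_0 + c\alpha_1)) = 3 - 3c.
\end{align}
By \eqref{eq:string}, the first equation excludes $\beta = \pm\alpha_0$, and the second forces $m = n = 1$ when $\beta = \pm\alpha_1$. So the last arrow starts at $\Lambda_0 \pm \alpha_1$ and has label $\pm\alpha_1 + \pi$.

These two coweights are $s_0\lambda$ and $s_1 s_0 \lambda$. They have $D = 0$, so all earlier arrows have $n = 0$ and occur at time $0$. The path therefore starts as $t \mapsto t(\Lambda_0 \pm \alpha_1)$ and folds once, where $2t - 1 = 0$. These are the two paths found in \cite{M19} by computing an interval in the Bruhat order.

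\section{Iwahori versions}

For $z \in P \rtimes \Wv$ and $a \in \Phi^+$, call the step from $z$ to $s_a z$ a \emph{descent} if $z^{-1}(a) \in \Phi^-$. By definition, descents between elements of $\WTits$ generate its Bruhat order. If $z = \pi^\mu w$ and $a = \beta + n\pi$, then \eqref{eq:actions} gives $z^{-1}(a) = w^{-1}\beta - a(\mu)\pi$. So there are two kinds of descent:
\begin{itemize}
\item[(A)] $a(\mu) > 0$. Then $z(0) \xrightarrow{a} s_a z(0)$ is an arrow.
\item[(B)] $a(\mu) = 0$ and $w^{-1}\beta < 0$. Then $s_a z = \pi^\mu s_\beta w$.
\end{itemize}

\subsection{Paths of non-dominant shape}

In \cite[\S 6.1]{M19} the shape $\lambda$ need not be dominant. The paths in $\cH^{\lambda,\nu}_{I_\infty}$ again have the form \eqref{eq:path} with $x_N(\lambda) = \nu$, but the folding condition is phrased using descents. It requires that, up to right multiplication by elements fixing $\RR\lambda$ pointwise, $x_k$ be reached from $x_{k-1}$ (with $x_{-1} = e$) by steps $x \mapsto x s_b$ such that $b(t_k\lambda) = 0$ and $x\pi^\lambda \mapsto x s_b \pi^\lambda$ is a descent.

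Consider one such step. Let $a$ be the positive root among $\pm x(b)$, and let $E(t) = x(t\lambda)$. The step replaces $E$ by $s_a \circ E$, and $a(E(t_k)) = 0$. In case (A) we get an arrow starting at $E(1) = x\pi^\lambda(0)$, with time $t_k$. In case (B), $a \circ E$ vanishes at both $t_k$ and $1$, so the line is unchanged and we discard the step. Thus the path is folded along a chain from $\lambda$ to $\nu$, and Proposition \ref{prop:chains} gives the following.

\begin{Theorem}
  \label{thm:iwahori}
  For every Kac-Moody root datum, every $\lambda \in \cT$, and every $\nu \in P$, the set $\cH^{\lambda,\nu}_{I_\infty}$ is finite.
\end{Theorem}

The sets $\cH^{\pi^\lambda w, \pi^\nu v}_{I_\infty}$ of \cite[\S 6.2]{M19} are defined as subsets of $\cH^{\lambda,\nu}_{I_\infty}$. Hence the sums defining all three kinds of $R$-polynomial in \cite{M19} have finitely many terms.

\subsection{Intervals in the Bruhat order}
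\label{sec:intervals}

Finally, we recover the result on which the earlier proofs relied. We need one more standard fact \cite[Lemma 1.3.13]{Kumar}: for $u \in \Wv$ and a positive root $\gamma$, we have $\ell(s_\gamma u) < \ell(u)$ if and only if $u^{-1}\gamma < 0$. Here $\ell$ is the Coxeter length on $\Wv$. Descents of kind (B) are handled by a translate of the Bruhat order of $\Wv$, as in \cite[\S 2]{Ph}.

\begin{Theorem}[\cite{Welch} in affine ADE type, \cite{HP1} in general]
  For $x, y \in \WTits$, there are finitely many sequences of descents in $\WTits$ leading from $y$ to $x$. In particular, the interval $[x,y]$ is finite.
\end{Theorem}

\begin{proof}
  The descents of kind (A) in such a sequence form a chain from $y(0)$ to $x(0)$. By Proposition \ref{prop:chains} we may fix this chain, and with it the reflections used in those descents. Before, between, and after them come runs of descents of kind (B). It therefore suffices to show that finitely many such runs start at any given $\pi^\mu w \in \WTits$.

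  The coweight $\mu$ is constant along a run. Choose $v \in \Wv$ of minimal length with $v^{-1}\mu$ dominant, and consider a descent of kind (B) from $\pi^\mu w$, with $a = \beta + \langle \beta, \mu \rangle \pi \in \Phi^+$. We claim that $\gamma = v^{-1}\beta$ is positive. If $\langle \beta, \mu \rangle > 0$, this holds because $v^{-1}\mu$ is dominant. Otherwise $\langle \beta, \mu \rangle = 0$ and $\beta > 0$. Then $(s_\beta v)^{-1}\mu = v^{-1}\mu$, so $\ell(s_\beta v) \geq \ell(v)$, and again $\gamma > 0$. Since $(v^{-1}w)^{-1}\gamma = w^{-1}\beta < 0$, we obtain:
  \begin{align*}
    \ell(v^{-1} s_\beta w) = \ell(s_\gamma v^{-1} w) < \ell(v^{-1} w).
  \end{align*}
  So $\ell(v^{-1}w)$ strictly decreases along a run. As $\Wv$ has finitely many elements of bounded length, there are finitely many runs.
\end{proof}

\end{document}
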